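\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dotp}[1]{\langle#1\rangle}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{unthm}{Theorem}

\title{Explicit Lower Bounds for Stabbing Balls by Lines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cheong, Goaoc and Holmsen proved that for each $d\geq 3$ there are $2d-1$
disjoint congruent balls in~$\R^d$ such that one line can meet any $2d-2$
of them, but no line meets them all. Their argument is not constructive.
We write down such a family and verify it in about a page, by following
the signs of $d-1$ affine functions of one variable. A variant of the
construction raises $2d-1$ to $4d-4$, which is within three of the known
upper bound.
\end{abstract}

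\section{Introduction}

A \emph{transversal} to a family of sets in $\R^d$ is a line that meets
each of the sets. For some classes of families, the existence of a
transversal can be decided by looking only at subfamilies of bounded size,
and the least bound that works is called the \emph{Helly number} of the
class. The model result is due to Danzer~\cite{danzer}.

\begin{unthm}[Danzer, 1957]
If every five or fewer members of a family of disjoint congruent disks in
the plane can be met by a line, then so can the whole family.
\end{unthm}

Tverberg~\cite{tverberg} extended this to disjoint translates of any planar
convex body. In space there is no such theorem for general
translates~\cite{hm}, but there is one for balls. It was found by Holmsen,
Katchalski and Lewis~\cite{hkl} for $d=3$, and by Cheong, Goaoc, Holmsen and
Petitjean~\cite{cghp} in all dimensions.

\begin{unthm}[Cheong--Goaoc--Holmsen--Petitjean, 2008]
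For disjoint congruent balls in $\R^d$, the Helly number is at most $4d-1$.
\end{unthm}

For $d\geq 6$, Colin de Verdi\`ere, Ginot and Goaoc~\cite{cgg} lowered this
to $4d-2$. Danzer had asked whether the Helly number grows with the
dimension, and Cheong, Goaoc and Holmsen~\cite{cgh} showed that it does.
The purpose of this paper is to give a short proof of their theorem.

\begin{theorem}[Cheong--Goaoc--Holmsen]\label{thm:main}
For every $d\geq 3$ there are $2d-1$ pairwise disjoint congruent balls in
$\R^d$ that have no transversal, although any $2d-2$ or fewer of them have
one.
\end{theorem}

The proof in~\cite{cgh} finds $2d-1$ balls that hold a line rigidly in
place, none of them redundant, and then shrinks the balls. To find them, it
analyzes a configuration of five balls in $\R^3$, passes to $\R^d$ by
compactness of a Grassmannian, and perturbs the resulting large family into
general position. It then extracts $2d-1$ balls using an upper bound
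from~\cite{cghp}, which in turn rests on a convexity theorem for directions
of transversals and on the topological Helly theorem.

We keep two ideas from~\cite{cgh}: shrinking a family that pins a line, and
reading a tangent ball as a linear constraint on lines. The rest is replaced
by a formula for the centers. It starts from the classical planar
configuration of three disks touching a line on alternate
sides~\cite{hadwiger}. We use one such triple for each of the $d-1$
coordinates orthogonal to the line, and let consecutive triples share a
ball. This takes $3(d-1)-(d-2)=2d-1$ balls. The proof of
Theorem~\ref{thm:main} occupies Section~\ref{sec:pinning} and the first
paragraph of Section~\ref{sec:consequences}, and it uses no outside result.

The construction is flexible enough to give more. The following bound
appears to be new. We prove it in Section~\ref{sec:doubling}, which is not
needed for Theorem~\ref{thm:main}.

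\begin{theorem}\label{thm:double}
For every $d\geq 3$ there are $4d-4$ pairwise disjoint congruent balls in
$\R^d$ that have no transversal, although any $4d-5$ or fewer of them have
one.
\end{theorem}

For background on geometric transversals, see the
surveys~\cite{dgk,wenger}.

\section{An explicit minimal pinning}\label{sec:pinning}

Balls are closed. A family \emph{pins} a line if that line is an isolated
point of its set of transversals. The pinning is \emph{minimal} if no proper
subfamily pins the line. We prove the following form of
\cite[Theorem~2]{cgh}.

\begin{theorem}\label{thm:pinning}
For every $d\geq 2$ there are $2d-1$ disjoint unit balls in $\R^d$, all
tangent to a line $\ell$, such that
\begin{itemize}
\item[(i)] $\ell$ is their only transversal, and
\item[(ii)] if any one ball is omitted, then there are lines arbitrarily
close to $\ell$ that meet the interiors of all the others.
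\end{itemize}
In particular, these balls form a minimal pinning of $\ell$.
\end{theorem}

\paragraph{A chain of inequalities.}
Let $m\geq 1$ and $n=2m+1$. Let $e_1,\dots,e_m$ be the standard basis of
$\R^m$, put $e_0=e_{m+1}=0$, and define nonzero vectors $w_1,\dots,w_n$ by
\[
w_{2k-1}=e_{k-1}+e_k\quad(1\leq k\leq m+1),\qquad
w_{2k}=-2e_k\quad(1\leq k\leq m).
\]
For $m=2$, for instance, they are
$(1,0)$, $(-2,0)$, $(1,1)$, $(0,-2)$, $(0,1)$.
For an affine map $f\colon\R\to\R^m$ we write $f_k(t)=\dotp{f(t),e_k}$, so
that $f_0=f_{m+1}=0$.

\begin{lemma}\label{lem:all}
Let $t_1<\dots<t_n$. If $f\colon\R\to\R^m$ is affine and
$\dotp{f(t_i),w_i}\geq 0$ for $i=1,\dots,n$, then $f=0$.
\end{lemma}

\begin{proof}
Otherwise, let $k$ be the least index such that $f_k$ is not identically
zero. The inequality for $i=2k-1$ says that $f_k(t_{2k-1})\geq 0$, and the
one for $i=2k$ says that $f_k(t_{2k})\leq 0$. A nonzero affine function with
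these signs is strictly decreasing, so $f_k(t_{2k+1})<0$. The inequality for
$i=2k+1$ then forces $f_{k+1}(t_{2k+1})>0$. If $k<m$, the same step now
applies to $f_{k+1}$. Continuing, we reach $f_{m+1}(t_n)>0$, which is
absurd.
\end{proof}

\begin{lemma}\label{lem:allbutone}
For each $j\in\{1,\dots,n\}$ there is an affine map $f\colon\R\to\R^m$ with
$\dotp{f(3i),w_i}=1$ for all $i\neq j$.
\end{lemma}

\begin{proof}
Put $y_i=i$ for $0\leq i<j$ and $y_i=i-n$ for $j\leq i\leq n$, so that
$y_0=y_n=0$. For $1\leq k\leq m$, let $f_k$ be the affine function with
$f_k(6k-3)=y_{2k-1}$ and $f_k(6k+3)=-y_{2k}$. Then
\begin{align*}
f_{k-1}(6k-3)+f_k(6k-3)&=y_{2k-1}-y_{2k-2} &&(1\leq k\leq m+1),\\
-2f_k(6k)&=y_{2k}-y_{2k-1} &&(1\leq k\leq m).
\end{align*}
That is, $\dotp{f(3i),w_i}=y_i-y_{i-1}$ for every $i$, and this equals $1$
unless $i=j$.
\end{proof}

\paragraph{From inequalities to balls.}
For a point $p$ and a vector $\nu\neq0$, let $B(p,\nu)$ be the unit ball
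centered at $p+\nu/|\nu|$. Expanding a square gives
\begin{equation}\label{eq:ball}
p+h\in B(p,\nu)\iff |h|^2\leq 2\dotp{h,\nu}/|\nu|,
\end{equation}
with strict inequality exactly for interior points. Hence:
\begin{itemize}
\item[(a)] if $p+h\in B(p,\nu)$, then $\dotp{h,\nu}\geq0$;
\item[(b)] if $\dotp{h,\nu}>0$, then $p+\eps h$ is interior to $B(p,\nu)$
for all small $\eps>0$.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{thm:pinning}]
Take $m=d-1$, so that $n=2d-1$. Write points of $\R^d$ as
$(x,t)\in\R^m\times\R$, and let $\ell$ be the $t$-axis. For $i=1,\dots,n$,
let
\[
B_i=B\bigl((0,3i),(w_i,0)\bigr),
\quad\text{the unit ball centered at}\quad
\Bigl(\frac{w_i}{|w_i|},\,3i\Bigr).
\]
These balls are tangent to $\ell$ and lie in the disjoint slabs
$|t-3i|\leq1$.

(i) The coordinate $t$ cannot be constant on a transversal, so any
transversal has the form $\{(f(t),t) : t\in\R\}$ with $f$ affine. Pick a
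point $(f(t_i),t_i)$ in each $B_i$. The slabs give $t_1<\dots<t_n$, and (a)
gives $\dotp{f(t_i),w_i}\geq0$. By Lemma~\ref{lem:all}, $f=0$, so the
transversal is $\ell$.

(ii) Omit $B_j$ and take $f$ from Lemma~\ref{lem:allbutone}. By (b), for all
small $\eps>0$ the point $(\eps f(3i),3i)$ is interior to $B_i$ for every
$i\neq j$. These points lie on the line $\{(\eps f(t),t) : t\in\R\}$, which
tends to $\ell$ as $\eps\to0$.
\end{proof}

\section{Consequences}\label{sec:consequences}

\paragraph{The Helly number.}
It remains to shrink the balls.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For each $j$, Theorem~\ref{thm:pinning}(ii) gives a line $\ell_j$ at
distance less than $1$ from the center of every $B_i$ with $i\neq j$. Choose
$r<1$ larger than all of these finitely many distances, and replace each
$B_i$ by the concentric ball of radius $r$. The new balls are disjoint and
congruent, and $\ell_j$ meets all of them except possibly the $j$th. A
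transversal to all of them would be $\ell$, by Theorem~\ref{thm:pinning}(i),
but $\ell$ is at distance $1$ from every center.
\end{proof}

\paragraph{An explicit radius.}
One may take $r=1-1/(128m^5)$, where $m=d-1$. Indeed, in
Lemma~\ref{lem:allbutone} we have $|y_i|\leq 2m$ and
\[
f_k(3i)=\tfrac12(2k+1-i)\,y_{2k-1}-\tfrac12(i-2k+1)\,y_{2k},
\]
so $|f_k(3i)|\leq4m^2$ and $|f(3i)|^2\leq16m^5$ for $1\leq i\leq n$. Put
$\eps=1/(32m^5)$. Since $|w_i|\leq2$, for $i\neq j$ the squared distance
from $(\eps f(3i),3i)$ to the center of $B_i$ is at most
$1-\eps+16m^5\eps^2=1-1/(64m^5)<r^2$.

\section{Doubling the bound}\label{sec:doubling}

Two balls that almost touch can be crossed in either order by lines of
nearly the same direction. This is a familiar way of obtaining two geometric
permutations (see \cite[Figure~1]{hcgy}). We exclude each of the two orders
with its own chain of balls.

\begin{proof}[Proof of Theorem~\ref{thm:double}]
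Take $m=d-2$, so that $n=2d-3$, and write points as
$(x,z,t)\in\R^m\times\R\times\R$. Put $s=1/(9n)$ and $a=\sqrt{1+s^2}$. Let
$A_\pm$ be the unit balls centered at $(0,\pm a,0)$. For $i=1,\dots,n$, let
\[
C_i=B(p_i,\nu_i),\qquad p_i=(0,3is,3i),\qquad \nu_i=(w_i,-1,s),
\]
and let $C_i'$ be the image of $C_i$ under the reflection $t\mapsto-t$. This
reflection preserves the family. Note that $1<|\nu_i|<3$ and $3is\leq1/3$.
The ball $C_i$ lies in the slab $3i-1\leq t\leq3i+1+s$, and $a>1$, so we
have $2n+2=4d-4$ disjoint balls.

We show that no line meets the interiors of all the balls, and that such a
line exists once any ball is omitted. Shrinking the balls slightly, as in
Section~\ref{sec:consequences}, then proves the theorem.

\medskip\noindent\emph{The whole family.}
Suppose that a line meets all the interiors. As before, $t$ is not constant
on it, so we can write it as $\{(f(t),\alpha+\beta t,t) : t\in\R\}$. Its
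projection to the $(z,t)$-plane is at distance less than $1$ from both
points $(\pm a,0)$, which means that $a+|\alpha|<\sqrt{1+\beta^2}$. Hence
$|\beta|>s$, and by reflection we may assume that $\beta>s$. Then
\[
|\alpha|<\sqrt{1+\beta^2}-\sqrt{1+s^2}\leq\beta-s,
\]
so $z-st=\alpha+(\beta-s)t$ is positive on the line whenever $t\geq1$. By
(a), every point of $C_i$ satisfies $\dotp{x,w_i}\geq z-st$. The line
therefore meets $C_1,\dots,C_n$ at heights $1<t_1<\dots<t_n$ with
$\dotp{f(t_i),w_i}>0$. This contradicts Lemma~\ref{lem:all}.

\medskip\noindent\emph{Omitting $A_-$ or $A_+$.}
By~\eqref{eq:ball}, the point $(0,z,3i)$ is interior to $C_i$ exactly when
$0<3is-z<2/|\nu_i|$. Since $6is\leq2/3<2/|\nu_i|$, we see that
\begin{equation}\label{eq:inside}
(0,z,3i)\text{ is interior to }C_i\text{ whenever }-3is\leq z<3is.
\end{equation}
So the line given by $x=0$, $z=\pm s$ meets the interior of every $C_i$ and,
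by reflection, of every $C_i'$. It also meets the interior of $A_\pm$,
because $0<a-s<1$.

\medskip\noindent\emph{Omitting $C_j$ or $C_j'$.}
By reflection it suffices to omit $C_j$. Take $f$ from
Lemma~\ref{lem:allbutone}, and consider the lines
\[
g_\eps=\{(\eps f(t),(1+\eps)st,t) : t\in\R\}.
\]
We check that $g_\eps$ meets the interior of each remaining ball for all
small $\eps>0$.
\begin{itemize}
\item The line $g_0$ contains $(0,-3is,-3i)$, which is interior to $C_i'$
by~\eqref{eq:inside}. So $g_\eps$ meets the interior of $C_i'$ as well.
\item For $i\neq j$, the line $g_\eps$ contains $p_i+\eps h$, where
$h=(f(3i),3is,0)$. Since $\dotp{h,\nu_i}=1-3is>0$, (b) applies to $C_i$.
\item We have $A_\pm=B(\pm q,\pm\nu)$ with $q=(0,s^2/a,s/a)$ and
$\nu=(0,1,-s)$. The line $g_\eps$ contains $\pm q+\eps h$, where
$h=(f(\pm s/a),\pm s^2/a,0)$. Since $\dotp{h,\pm\nu}=s^2/a>0$, (b) applies
to $A_\pm$.\qedhere
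\end{itemize}
\end{proof}

\section{Final remarks}

The closing section of~\cite{cgh} raises the problem of actually
constructing minimal pinnings of size $2d-1$, and the balls
$B_1,\dots,B_{2d-1}$ solve it. By Theorem~\ref{thm:double} and the upper
bounds of~\cite{cghp,cgg}, the Helly number for disjoint congruent balls
lies between $4d-4$ and $4d-1$ for all $d\geq3$, and is at most $4d-2$ for
$d\geq6$. In $\R^3$ it is thus one of $8$, $9$, $10$ and $11$. We do not
know its exact value for any $d\geq3$.

\begin{thebibliography}{99}

\bibitem{cgh}
O.~Cheong, X.~Goaoc and A.~Holmsen.
\newblock Lower bounds for pinning lines by balls.
\newblock INRIA Research Report 6961, arXiv:0906.2924, 2009.
\newblock Journal version: Lower bounds to Helly numbers of line
transversals to disjoint congruent balls, \emph{Israel J. Math.} 190 (2012),
213--228. Our references are to the arXiv version.

\bibitem{cghp}
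O.~Cheong, X.~Goaoc, A.~Holmsen and S.~Petitjean.
\newblock Helly-type theorems for line transversals to disjoint unit balls.
\newblock \emph{Discrete Comput. Geom.} 39 (2008), 194--212.

\bibitem{cgg}
\'E.~Colin de Verdi\`ere, G.~Ginot and X.~Goaoc.
\newblock Helly numbers of acyclic families.
\newblock \emph{Adv. Math.} 253 (2014), 163--193.

\bibitem{danzer}
L.~Danzer.
\newblock \"Uber ein Problem aus der kombinatorischen Geometrie.
\newblock \emph{Arch. Math.} 8 (1957), 347--351.

\bibitem{dgk}
L.~Danzer, B.~Gr\"unbaum and V.~Klee.
\newblock Helly's theorem and its relatives.
\newblock In \emph{Convexity}, Proc. Sympos. Pure Math. 7, Amer. Math. Soc.,
1963, 101--180.

\bibitem{hcgy}
J.-S.~Ha, O.~Cheong, X.~Goaoc and J.~Yang.
\newblock Geometric permutations of non-overlapping unit balls revisited.
\newblock arXiv:1407.0795, 2014.

\bibitem{hadwiger}
H.~Hadwiger.
\newblock \"Uber Eibereiche mit gemeinsamer Treffgeraden.
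\newblock \emph{Portugal. Math.} 16 (1957), 23--29.

\bibitem{hkl}
A.~Holmsen, M.~Katchalski and T.~Lewis.
\newblock A Helly-type theorem for line transversals to disjoint unit balls.
\newblock \emph{Discrete Comput. Geom.} 29 (2003), 595--602.

\bibitem{hm}
A.~Holmsen and J.~Matou\v{s}ek.
\newblock No Helly theorem for stabbing translates by lines in $\R^3$.
\newblock \emph{Discrete Comput. Geom.} 31 (2004), 405--410.

\bibitem{tverberg}
H.~Tverberg.
\newblock Proof of Gr\"unbaum's conjecture on common transversals for
translates.
\newblock \emph{Discrete Comput. Geom.} 4 (1989), 191--203.

\bibitem{wenger}
R.~Wenger.
\newblock Helly-type theorems and geometric transversals.
\newblock In \emph{Handbook of Discrete and Computational Geometry}, 2nd
edition, CRC Press, 2004.

\end{thebibliography}

\end{document}
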